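\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\bbC{{\mathbb C}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\RP{{\mathbb{RP}}}
\def\Gr{{\mathsf{Gr}}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cX{{\mathcal X}}
\def\sm{{\mathsf s}}
\def\Re{{\operatorname{Re}}}
\def\Im{{\operatorname{Im}}}

\title[The exact number of measurements for phase retrieval]{The Exact Number of Measurements for Complex Phase Retrieval in Dimensions $2^gm+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N^*(M)$ be the least $N$ for which some $A\in\bbC^{N\times M}$ is injective for phase retrieval. For every positive integer $m$ and all sufficiently large $g$, we determine $N^*(M)$ at $M=2^gm+1$. If $m$ has $\alpha\ge2$ ones in its binary expansion, then $N^*(M)=4M-2\alpha+\epsilon$, where $\epsilon=-1,-1,0,1$ for $\alpha\equiv1,2,3,0\pmod4$. The deficiency $4M-4-N^*(M)$ is the dimension of the Mahowald invariant of $2^{\alpha-1}$. The lower bound holds for every odd $M$. The upper bound comes from an approximation principle that replaces continuous measurements by rank-one measurements.
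\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A matrix $A\in\bbC^{N\times M}$ is \emph{injective for phase retrieval} if the entrywise modulus $|Ax|$ determines every $x\in\bbC^M$ up to a factor of modulus one. We write $N^*(M)$ for the least number of rows of such a matrix, and $\alpha(n)$ for the number of ones in the binary expansion of $n$.

It was conjectured in \cite{BCMN} that $N^*(M)=4M-4$. By \cite{CEHV}, a generic matrix with $4M-4$ rows is injective, and fewer rows never suffice when $M-1$ is a power of two. Vinzant \cite{Vin} refuted the conjecture with eleven rows in $\bbC^4$ and proposed a probabilistic replacement (see \cite{BDL}). Li \cite{Li} recently proved it: a Gaussian matrix with $4M-5$ rows is injective with probability $p_M=O(M^{-1})$. That theorem describes typical matrices, and it leaves the original question open.

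\begin{prob}[Problem 8 in \cite{BCMN}]\label{prob:main}
Determine $N^*(M)$.
\end{prob}

To our knowledge, the only exact value in the literature outside $M=2^k+1$ is $N^*(4)=11$ \cite{HK}. The only further dimension in which fewer than $4M-4$ rows are known to suffice is $M=6$ \cite{Kim}. With $\alpha=\alpha(M-1)$, nonembedding theorems for complex projective space give $N^*(M)\ge4M-2\alpha-2$. This improves by $1$ or $2$ when $M$ is odd and $\alpha\equiv2$ or $3\pmod4$, respectively \cite{HMW,WX}. Even if arbitrary Hermitian forms are allowed as measurements, the best general constructions, which go back to Milgram \cite{Mil}, use $4M-\alpha-O(1)$ of them \cite{HMW,WX}.

We solve Problem~\ref{prob:main} whenever the binary expansion of $M-1$ ends in sufficiently many zeros, with no restriction on the digits that precede them. Put $R(1)=0$, and for $\alpha\ge2$ put
\begin{equation}\label{eq:R}
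 R(\alpha)=\begin{cases}
 2\alpha-3,&\alpha\equiv1,2\pmod4,\\
 2\alpha-4,&\alpha\equiv3\pmod4,\\
 2\alpha-5,&\alpha\equiv0\pmod4.
 \end{cases}
\end{equation}
The first values are $0,1,2,3,7,9,10,11,15$. In stable homotopy theory, $R(\alpha)$ is the dimension of the Mahowald invariant of $2^{\alpha-1}$ \cite{MR}.

\begin{thm}\label{thm:exact}
For every $m\ge1$ there is $g_0$ such that, for all $g\ge g_0$ and $M=2^gm+1$,
\[
 N^*(M)=4M-4-R(\alpha(m)).
\]
\end{thm}

The case $\alpha(m)=1$ is the theorem of \cite{CEHV}. All other cases follow from the next two results, each of which covers many more dimensions.

\begin{thm}\label{thm:lower}
For every odd $M\ge3$ we have $N^*(M)\ge4M-4-R(\alpha(M-1))$.
\end{thm}

\begin{thm}\label{thm:upper}
Let $\alpha(m)\ge2$. There is $g_0=g_0(m)$ such that, if $M-1=2^{g_0+h}m+b$ with $h\ge0$ and $0\le b<2^h$, then
\[
 N^*(M)\le4M-4-R(\alpha(m))-\alpha(b).
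\]
\end{thm}

\begin{rmk}
Theorem~\ref{thm:lower} recovers the bound of \cite{HMW,WX} for $\alpha\equiv2,3\pmod4$. It exceeds that bound by $1$ for $\alpha\equiv1$ and by $3$ for $\alpha\equiv0$, where we use that the measurements have rank one. In Theorem~\ref{thm:upper}, the admissible $M$ form a set of positive lower density for each fixed $m$. Hence, for every $C$, the inequality $N^*(M)\le4M-\alpha(M-1)-C$ holds on a set of positive lower density. Injectivity is an open condition, so $p_M>0$ in all the dimensions of Theorem~\ref{thm:upper}.
\end{rmk}

\begin{rmk}
We do not estimate $g_0(m)$, and our matrices are not explicit. For general $M$, Problem~\ref{prob:main} remains open.
\end{rmk}

Several ideas below come from earlier work. The lower bound follows the integrality method of \cite{AH,May}. Its rank-one input extends an observation of Huang and Kim \cite{HK}, that a rank-one measurement gives a normal vector field over a hyperplane. In the upper bound, signals are polynomials as in \cite{BH}. The repeated halving of degrees is modelled on the bilinear maps of Milgram \cite{Mil} and Lam \cite{Lam}, and the passage to limits of rank-one forms is the border rank idea of \cite{BCLR}. The homotopy theory we use is stated in Section~\ref{ss:topology}.

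\subsection*{Declaration of AI usage}
This paper was written by an AI model. None of the proofs relies on a computer calculation.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Both bounds start from the following criterion. Let $a_1^*,\dots,a_N^*$ be the rows of $A$, and put $\mathcal L_A(Q)=(a_1^*Qa_1,\dots,a_N^*Qa_N)$ for Hermitian $Q$.

\begin{lem}[Lemma 9 in \cite{BCMN}]\label{lem:criterion}
The matrix $A$ is injective for phase retrieval if and only if $\mathcal L_A(Q)\ne0$ for every nonzero Hermitian $Q$ of rank at most two.
\end{lem}

Let $n=M-1$ be even. Let $\Gr$ be the Grassmannian of complex planes in $\bbC^M$, a simply connected manifold of real dimension $4n-4$. Let $S$ be its tautological bundle, and let $E$ be the real bundle of rank four whose fibre consists of the Hermitian matrices with range in $S$. Write $x_1,x_2$ for the Chern roots of $S^*$, $c_1,c_2$ for its Chern classes, and $\delta=x_1-x_2$. We have $T\Gr\oplus\operatorname{End}(S)\cong(n+1)S^*$, and a splitting $S=L_1\oplus L_2$ gives $E\cong\bbR^2\oplus(L_1\otimes\bar L_2)$. Therefore
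\begin{equation}\label{eq:w2}
 w_2(\Gr)=w_2(E)=c_1\bmod 2 .
\end{equation}
If $A$ is injective, then $\mathcal L_A$ embeds $E$ in the trivial bundle $\bbR^N$. Let $\nu$ be the orthogonal complement, an orientable bundle of rank $N-4$.

\begin{lem}\label{lem:euler}
If $N<4n$, then the rational Euler class $e(\nu)$ vanishes.
\end{lem}

\begin{proof}
The rows of $A$ span, so we may assume that $a_1,a_2$ are linearly independent. The fundamental classes of the complex manifolds
\[
 X_1=\{(S,[z_1:z_2]):S\perp z_1a_1+z_2a_2\},\qquad X_2=\{S:S\perp a_1\}
\]
push forward to the Poincar\'e duals of $c_1$ and $c_2$. On $X_1$, every $Q$ with range in $S$ satisfies $|z_1|^2a_1^*Qa_1=|z_2|^2a_2^*Qa_2$. Thus $\|z\|^{-2}(|z_1|^2,-|z_2|^2,0,\dots,0)$ is a nowhere zero section of the pullback of $\nu$. On $X_2$, the vector $(1,0,\dots,0)$ is such a section. Hence $e(\nu)c_1=e(\nu)c_2=0$. The classes $c_1,c_2$ generate the cohomology ring, and $e(\nu)$ has degree less than $\dim\Gr$. Poincar\'e duality gives $e(\nu)=0$.
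\end{proof}

\begin{lem}\label{lem:integral}
We have $\displaystyle\int_{\Gr}\frac{\hat A(\Gr)}{\cosh(\delta/2)}=2^{1-2n}\binom n{n/2}$.
\end{lem}

\begin{proof}
Put $a(x)=(x/2)/\sinh(x/2)$, so that $\hat A(\Gr)=a(x_1)^{n+1}a(x_2)^{n+1}a(\delta)^{-2}$. The integral over $\Gr$ of a symmetric series $F(x_1,x_2)$ is the coefficient of $x_1^nx_2^n$ in $-\frac12\delta^2F$. Write this coefficient as a residue and substitute $s_i=\sinh(x_i/2)$. With $\gamma_i=(1+s_i^2)^{1/2}$ we have $dx_i=2\,ds_i/\gamma_i$ and $\cosh(\delta/2)=\gamma_1\gamma_2-s_1s_2$. The integral becomes $2^{1-2n}$ times the coefficient of $s_1^ns_2^n$ in
\[
 \frac1{\gamma_1\gamma_2}\left(\frac1{\cosh(\delta/2)}-\cosh(\delta/2)\right)
 =\sum_{l\ge0}\frac{(s_1s_2)^l}{(\gamma_1\gamma_2)^{l+2}}-1+\frac{s_1s_2}{\gamma_1\gamma_2}.
\]
Since $n$ is even and positive, only the terms $l=2i$ of the sum contribute. They give $\sum_i\binom{n/2}i^2=\binom n{n/2}$.
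\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha=\alpha(n)$. Adding rows preserves injectivity, so it suffices to rule out an injective $A$ with $N=4n-1-R(\alpha)$. By \eqref{eq:w2}, the bundle $T\Gr\oplus\nu$ is spin. Hence the Dirac operator of $\Gr$ twisted by the spinors of $\nu$ is globally defined (see \cite{May}). Let $y_i$ be the Pontryagin roots of $\nu$, so that $\prod\cosh(y_i/2)=1/\cosh(\delta/2)$. By the index theorem and Lemma~\ref{lem:integral}, the index of this operator is
\[
 J=2^{\lfloor(N-4)/2\rfloor}\int_{\Gr}\hat A(\Gr)\prod_i\cosh(y_i/2)
 =2^{\lfloor N/2\rfloor-2n-1}\binom n{n/2}.
\]
Its $2$-adic valuation is $v_2(J)=\lfloor N/2\rfloor-2n-1+\alpha$.

If $N$ is even, then $J=J_++J_-$, where $J_\pm$ are the indices for the half-spinors of $\nu$. Their difference is the integral of a multiple of $e(\nu)$, so $J=2J_+$ by Lemma~\ref{lem:euler}. Moreover, $\dim\Gr\equiv4\pmod8$, so the half-spinors of $\Gr$ are quaternionic. The half-spinors of $\nu$ are real if $N\equiv4\pmod8$, and its spinors are real if $N\equiv5\pmod8$. A quaternionic operator has even index. Thus $J$ is an integer, $2\mid J$ if $N$ is even or $N\equiv5\pmod8$, and $4\mid J$ if $N\equiv4\pmod8$. Each case now gives a contradiction:
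\begin{itemize}
\item If $\alpha=1$, then $N=4n-1$ and $v_2(J)=-1$.
\item If $\alpha\ge2$ and $\alpha\equiv1,2\pmod4$, then $N=4n-2\alpha+2$ is even and $v_2(J)=0$.
\item If $\alpha\equiv3\pmod4$, then $N=4n-2\alpha+3\equiv5\pmod8$ and $v_2(J)=0$.
\item If $\alpha\equiv0\pmod4$, then $N=4n-2\alpha+4\equiv4\pmod8$ and $v_2(J)=1$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We regard signals as polynomials. After the intensity on the real line has been measured, any remaining ambiguity comes from a real rational function. We rule out these functions first by continuous equations, then by linear equations, and finally by rank-one measurements.

\subsection{Pencils and systems of equations}

Put $n=M-1$ and identify $\bbC^M$ with $V_n=\bbC[t]_{\le n}$. Let $\bar p$ be the polynomial with conjugated coefficients. We identify a matrix $(Q_{ab})$ with the polynomial $Q(z,w)=\sum Q_{ab}z^aw^b$, and write $p\otimes q=p(z)q(w)$ and $x\wedge y=x\otimes y-y\otimes x$. Thus $pp^*=p\otimes\bar p$.

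Let $\Lambda_n$ be the Euclidean space of real antisymmetric matrices of size $n+1$. Let $\cG_n\subset\Lambda_n$ be the set of unit vectors $x\wedge y$ with $x,y$ real. This is the Grassmannian of oriented planes in $\bbR[t]_{\le n}$, which we call pencils, and it has dimension $2n-2$. Let $Y_n\subset\cG_n$ be the open subset where $x,y$ are coprime and $\max(\deg x,\deg y)=n$. Finally, let $\cB_n\subset\Lambda_n$ be the set of products of polynomials
\begin{equation}\label{eq:product}
 K=G\cdot(u\wedge v),\qquad G=\sum_ic_i\otimes c_i\ne0,
\end{equation}
where $u,v,c_i$ are real, $u,v$ are linearly independent of degree at most $e$, $\deg c_i\le n-e$, and $e<n$. Moving a common factor into $G$, we may always take $u,v$ coprime and $e=\max(\deg u,\deg v)$. The points of $Y_n$ have the form \eqref{eq:product} with $e=n$, and $\cG_n\setminus Y_n\subset\cB_n$. The unit vectors in $\cB_n$ form a compact set: for each $e$ they are parametrized by $\cG_e$ and the positive semidefinite $G$ of trace one.

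A \emph{system} $\Phi$ on $\Lambda_n$ is a finite list of real linear functionals, and $Z(\Phi)$ is its zero set in $\cG_n$. We call $\Phi$ \emph{regular} if it has no zero in $\cB_n$. In that case $Z(\Phi)$ is a compact subset of $Y_n$. We call $\Phi$ \emph{nonsingular} if it is regular and $Z(\Phi)$ is empty.

Split $K\in\Lambda_n$ by parity,
\[
 K(z,w)=K^{00}(z^2,w^2)+zK^{10}(z^2,w^2)+wK^{01}(z^2,w^2)+zwK^{11}(z^2,w^2),
\]
and define linear maps $\Gamma:\Lambda_n\to\Lambda_{\lfloor n/2\rfloor}$ and $D:\Lambda_n\to\Lambda_{2n}$ by
\[
 \Gamma K=K^{00}+K^{11},\qquad (DK)(z,w)=K(z^2,w^2).
\]
Then $D$ is an isometry and $\Gamma D$ is the identity. We use two kinds of functionals.
\begin{itemize}
\item A \emph{point functional of level $j$} is $K\mapsto i^{-1}(\Gamma^jK)(i\sigma,-i\sigma)$ with $\sigma>0$. Point functionals of the same level are always taken at distinct $\sigma$.
\item A functional is \emph{local of level $j$} if there is $\tau\in\bbR$ such that it vanishes on $x\wedge y$ whenever $t^{2^j}-\tau$ divides both $x$ and $y$.
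\end{itemize}
Composition with $\Gamma$ raises the level of either kind by one. A \emph{column functional} is a linear function of the polynomial $K(0,\cdot)$. It is local of level $0$.

A system is \emph{admissible} if it can be partitioned into sets $P_j$ of point functionals of level $j$ and sets $F_j$ of local functionals of level $j$, so that
\begin{equation}\label{eq:admissible}
 |P_j|+1\ge\sum_{i>j}\bigl(|P_i|+|F_i|\bigr)\qquad\text{for all }j\ge0.
\end{equation}
Adding column functionals preserves admissibility. If $\Phi$ is admissible with $d$ members, then $\Phi\circ\Gamma$ together with at least $d-1$ point functionals of level $0$ is admissible.

\begin{lem}\label{lem:fold}
Let $K\in\cB_n\cup Y_n$ and $n'=\lfloor n/2\rfloor$.
\begin{enumerate}
\item If $n$ point functionals of level $0$ vanish at $K$, then $K(t,-t)=0$. For $K\in\cB_n$, it suffices that $n-1$ of them vanish.
\item If $K(t,-t)=0$, then $\Gamma K\in\cB_{n'}\cup\bbR_{>0}Y_{n'}$. If moreover $n$ is even, then $K\in\cB_n$ implies $\Gamma K\in\cB_{n'}$, and $K\in Y_n$ implies $K\in DY_{n'}$.
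\item The polynomial $(\partial_zK)(t,t)$ is nonzero and has degree at most $2n-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K$ as in \eqref{eq:product}, with $u,v$ coprime and $e=\max(\deg u,\deg v)\le n$. Then
\[
 i^{-1}K(i\sigma,-i\sigma)=\Bigl(\sum_l|c_l(i\sigma)|^2\Bigr)\,W(\sigma),
\]
where $W$ is a real odd polynomial of degree at most $2e-1$. The left side is odd of degree at most $2n-1$, so it vanishes identically if it has $n$ positive roots. If it is nonzero and has $n-1$ positive roots, then it changes sign $2n-1$ times. The first factor is nonnegative, so $W$ does too, which forces $e=n$. This proves (1).

If $K(t,-t)=0$, then $W=0$, that is, $u(t)v(-t)=v(t)u(-t)$. Coprimality gives $u=u_0(t^2)$ and $v=v_0(t^2)$. With $c_l=c_l^0(t^2)+tc_l^1(t^2)$ we get
\[
 \Gamma K=\sum_l\bigl(c_l^0\otimes c_l^0+c_l^1\otimes c_l^1\bigr)\cdot(u_0\wedge v_0).
\]
This has the form \eqref{eq:product} with $(n',e/2)$ in place of $(n,e)$, and (2) follows. Finally, $(\partial_zK)(t,t)=G(t,t)(u'v-uv')$, which gives (3).
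\end{proof}

The theorem rests on three propositions.

\begin{ppn}\label{prop:rankone}
If $\Lambda_n$ carries an admissible nonsingular system with $d$ members, then $N^*(n+1)\le2n+1+d$.
\end{ppn}

\begin{ppn}\label{prop:linear}
Let $\Phi$ be a regular system on $\Lambda_\ell$ with $r$ members. Suppose that there is a continuous odd map $f:\cG_\ell\to\bbR^r\setminus\{0\}$ that agrees with $\Phi$ outside a compact subset of $Y_\ell$. Then, for some $n=2^s\ell$, there is an admissible nonsingular system on $\Lambda_n$ with $2n-2\ell+r$ members.
\end{ppn}

\begin{ppn}\label{prop:topology}
Let $\alpha=\alpha(m)\ge2$. For some $\ell=2^jm$, there are $\Phi$ and $f$ as in Proposition~\ref{prop:linear} with $r=2\ell-1-R(\alpha)$.
\end{ppn}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Propositions~\ref{prop:linear} and~\ref{prop:topology} give, for some $n_0=2^{g_0}m$, an admissible nonsingular system on $\Lambda_{n_0}$ with $2n_0-1-R(\alpha(m))$ members. We now append binary digits to $n_0$.

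Suppose that $\Psi$ is admissible and nonsingular on $\Lambda_{n'}$ with $d'\le2n'$ members, and let $\lfloor n/2\rfloor=n'$. The system consisting of $\Psi\circ\Gamma$ and $n$ point functionals of level $0$ is admissible. It is nonsingular by Lemma~\ref{lem:fold}. Its size $d=d'+n$ satisfies $2n-d=2n'-d'+(n\bmod2)$. After $h$ such steps we reach $n=2^hn_0+b$ with $d=2n-1-R(\alpha(m))-\alpha(b)$. Proposition~\ref{prop:rankone} gives $N^*(n+1)\le4n-R(\alpha(m))-\alpha(b)$.
\end{proof}

It remains to prove the three propositions.

\subsection{From admissible systems to rank-one measurements}

We regard a functional $\phi$ on $\Lambda_n$ as the functional $Q\mapsto\phi(\Im\, Q)$ on Hermitian matrices, and also as the Hermitian form $p\mapsto\phi(\Im(p\otimes\bar p))$. Imaginary parts are taken entrywise.

\begin{lem}\label{lem:realline}
Let $Q\ne0$ be Hermitian of rank at most two, with $Q(t,t)=0$. Then either $\Im\, Q\in\cB_n$, or $Q=iK$ with $K\in\bbR_{>0}Y_n$.
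\end{lem}

\begin{proof}
The matrix $Q$ is not semidefinite, so $Q=p\otimes\bar p-q\otimes\bar q$ with $p\bar p=q\bar q$. Let $c=\gcd(p,q)$ and $p=cg$. Unique factorization gives $q=\omega c\bar g$ with $|\omega|=1$ and with $g,\bar g$ coprime. Write $g=u+iv$ and $c=c_1+ic_2$ with real polynomials. Then
\[
 Q=2i\,(c\otimes\bar c)\cdot(v\wedge u),\qquad \Im\, Q=2(c_1\otimes c_1+c_2\otimes c_2)\cdot(v\wedge u).
\]
The two alternatives correspond to $\deg g<n$ and $\deg g=n$.
\end{proof}

For a complex bilinear map $\beta:V_n\times\bbC[t]\to\bbC$ and $h\in\bbR[t]$, define the Hermitian form
\[
 H^{\beta,j}_h(p)=\Re\,\beta\bigl(p,\,h(t^{2^j})\,\bar p\bigr).
\]
Call a finite set of Hermitian forms \emph{$(j,d)$-approximable} if, for every $\eta>0$, there is $\beta$ such that each member lies within $\eta$ of the space $\{H_h^{\beta,j}:\deg h<d\}$.

\begin{lem}\label{lem:approx}
An admissible system with $d$ members is $(0,d)$-approximable.
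\end{lem}

\begin{proof}
We first describe a general step. Let $\phi_1,\dots,\phi_r$ be Hermitian forms, and suppose that
\begin{equation}\label{eq:step}
 H_h^{\beta_0,j}=\sum_{l=1}^r\mu_l(h)\phi_l\qquad(\deg h<d),
\end{equation}
where the functionals $\mu_l$ on $\bbR[t]_{<d}$ have common kernel $\{\gamma(t)h'(t^{2^a}):\deg h'<d-r\}$ for some $a\in\{0,1\}$ and some real polynomial $\gamma\ne0$. In particular, the $\mu_l$ are independent. We claim that adjoining $\phi_1,\dots,\phi_r$ to a $(j+a,d-r)$-approximable set gives a $(j,d)$-approximable set.

Indeed, given $\beta'$, choose $\beta''$ with $\beta''(p,\gamma(t^{2^j})q)=\beta'(p,q)$ for all $p,q$, and put $\beta=\beta_0+\varepsilon\beta''$. The polynomial $h=\varepsilon^{-1}\gamma(t)h'(t^{2^a})$ gives $H_h^{\beta,j}=H_{h'}^{\beta',j+a}$. Polynomials dual to the $\mu_l$ give $\phi_l+O(\varepsilon)$. Taking $\varepsilon$ small proves the claim.

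\emph{A local functional.} Let $\phi$ be local of level $j$. As a Hermitian form it vanishes on the multiples of $\pi=t^{2^j}-\tau$. Therefore $\phi(p)=\Re\,\beta_0(p,\bar p)$ for some $\beta_0(p,q)$ that depends only on $p$ and on $q$ modulo $\pi$. Then $H_h^{\beta_0,j}=h(\tau)\phi$. This is \eqref{eq:step} with $r=1$, $a=0$ and $\gamma=t-\tau$.

\emph{Point functionals.} Write $p=\sum_{\theta<2^j}t^\theta p^\theta(t^{2^j})$. Up to a constant, the point functional of level $j$ at $\sigma$ is the form
\[
 \phi_\sigma(p)=\sum_\theta\bigl(|p^\theta(i\sigma)|^2-|p^\theta(-i\sigma)|^2\bigr).
\]
For $\omega\in\bbC$, the bilinear map
\[
 \beta_{\sigma,\omega}(p,q)=\sum_\theta\bigl(\bar\omega\,p^\theta(i\sigma)q^\theta(-i\sigma)-\omega\,p^\theta(-i\sigma)q^\theta(i\sigma)\bigr)
\]
satisfies $H_h^{\beta_{\sigma,\omega},j}=\Re(\omega h(i\sigma))\,\phi_\sigma$. Suppose that we are given $r$ points, with $\lfloor d/2\rfloor\le r\le d$. Let $\beta_0$ be the sum of the $\beta_{\sigma,\omega}$, taking $\omega=i$ at $\lfloor d/2\rfloor$ of the points and $\omega=1$ at the others. The first group of conditions says that $h$ is even. The second then says that $h$ is divisible by $\gamma=\prod(t^2+\sigma^2)$, the product running over the second group. So \eqref{eq:step} holds with $a=1$.

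Now start from the empty set at a level above all members of the system. Going down through the levels, adjoin first $P_j$ and then the members of $F_j$ one at a time. The requirement $r\ge\lfloor d/2\rfloor$ for $P_j$ is exactly \eqref{eq:admissible}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rankone}]
Let $N=2n+1+d$. Fix distinct reals $t_1,\dots,t_N$ and put $w_k=\prod_{l\ne k}(t_k-t_l)^{-1}$. Then $\sum_kw_kF(t_k)=0$ whenever $\deg F\le N-2$. In particular,
\begin{equation}\label{eq:relation}
 \sum_kw_kh(t_k)|p(t_k)|^2=0\qquad(p\in V_n,\ \deg h<d).
\end{equation}
Given $\beta$, interpolation provides linear functionals $b_k$ on $V_n$ such that $\beta(p,q)=\sum_kw_kb_k(p)q(t_k)$ for $\deg q<N$. Let $A_\varepsilon$ be the matrix with rows $p\mapsto p(t_k)+\varepsilon b_k(p)$. By \eqref{eq:relation},
\[
 \frac1{2\varepsilon}\sum_kw_kh(t_k)\,|p(t_k)+\varepsilon b_k(p)|^2\longrightarrow H_h^{\beta,0}(p)\qquad(\varepsilon\to0).
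\]
Together with Lemma~\ref{lem:approx}, this shows that for suitable $\beta$ and $\varepsilon$ the span of the measurements of $A_\varepsilon$ contains arbitrarily good approximations to all the forms $|p(t_k)|^2$ and to all members of the given system.

By Lemma~\ref{lem:realline} and nonsingularity, these finitely many forms have no common zero on the compact set of unit Hermitian matrices of rank at most two. The same holds for sufficiently good approximations. Lemma~\ref{lem:criterion} shows that $A_\varepsilon$ is injective.
\end{proof}

\subsection{From continuous to linear equations}

In this subsection we prove Proposition~\ref{prop:linear}. The first lemma converts the hypothesis into a statement about the zero set of an admissible regular system.

\begin{lem}\label{lem:close}
Under the hypotheses of Proposition~\ref{prop:linear}, for some $n=2^s\ell$ there are an admissible regular system $\Psi$ on $\Lambda_n$ with $2n-2\ell$ members and a continuous odd map $Z(\Psi)\to\bbR^r\setminus\{0\}$.
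\end{lem}

\begin{proof}
Put $s=2\ell-1$, $n=2^s\ell$ and $n_j=n/2^j$. Choose distinct positive numbers $T_0,\dots,T_{s-1}$, and define $\tau_j>0$ by $\tau_j^{2^{s-j}}=T_j$. Let $\Psi_\varepsilon$ consist, for each $j<s$, of $n_j-1$ point functionals of level $j$ and the functional
\begin{equation}\label{eq:slot}
 K\longmapsto(\Gamma^jK)(\tau_j,-\tau_j)+\varepsilon\,(\partial_z\Gamma^sK)(T_j,T_j).
\end{equation}
There are $\sum_{j<s}n_j=2n-2\ell$ members. Each functional \eqref{eq:slot} is local of level $s$, with $\tau=T_j$. For $j<s$, at most $(n_j-2\ell)+s<n_j$ members have level above $j$. Hence $\Psi_\varepsilon$ is admissible.

Let $K\in\cB_n$ be a zero of $\Psi_\varepsilon$. Applying Lemma~\ref{lem:fold} at each level gives $(\Gamma^jK)(t,-t)=0$ for all $j<s$, and $\Gamma^sK\in\cB_\ell$. If $\varepsilon\ne0$, then $(\partial_z\Gamma^sK)(t,t)$ has the $2\ell-1$ roots $T_j$, contrary to Lemma~\ref{lem:fold}(3). So $\Psi_\varepsilon$ is regular for $\varepsilon\ne0$.

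For $\varepsilon=0$, the equations of $\Psi_0$ say that $(\Gamma^jK)(t,-t)=0$ for all $j<s$. By Lemma~\ref{lem:fold}(2), we have $Z(\Psi_0)\cap Y_n=D^sY_\ell$, and $\Gamma^s$ maps the rest of $Z(\Psi_0)$ into $\cB_\ell$. Let $C\subset Y_\ell$ be a symmetric compact set outside which $f=\Phi$. Define $\tilde f$ on $Z(\Psi_0)$ by
\[
 \tilde f=f\circ\Gamma^s\ \text{ on }D^sY_\ell,\qquad
 \tilde f=\Phi\circ\Gamma^s\ \text{ on }Z(\Psi_0)\setminus D^sC .
\]
These two sets form an open cover of $Z(\Psi_0)$, and the formulas agree on their intersection. Since $\Phi$ is regular, $\tilde f$ has no zero. Extend $\tilde f$ to a continuous odd map on $\cG_n$. It has no zero on a neighbourhood of $Z(\Psi_0)$, and by compactness this neighbourhood contains $Z(\Psi_\varepsilon)$ for small $\varepsilon\ne0$.
\end{proof}

We next show that further doublings of the degree make every odd function on the zero set approximately linear. Let $\Psi$ be a system on $\Lambda_n$. A \emph{gate} over $\Psi$ is a system on $\Lambda_{2n}$ consisting of
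\begin{itemize}
\item the system $\Psi\circ\Gamma$,
\item $2n-1$ point functionals of level $0$, at $\sigma_1,\dots,\sigma_{2n-1}$,
\item the column functional $K\mapsto K^{10}(0,0)-\psi(K)$, where $\psi$ is any column functional.
\end{itemize}
A gate adds $2n$ members. It preserves admissibility if $\Psi$ has at most $2n$ members, and it preserves regularity by Lemma~\ref{lem:fold}. Since $K(t,-t)=2tK^{10}(t^2,t^2)$, every zero $K$ of the gate satisfies
\begin{equation}\label{eq:gate}
 K^{10}(t,t)=\psi(K)\,\Pi(t),\qquad \Pi(t)=\prod_l(1+t/\sigma_l^2).
\end{equation}
If $\Psi$ is regular and $\psi=0$, then the zero set of the gate is $DZ(\Psi)$.

For a pencil $P=u\wedge v\in\bbR_{>0}Y_n$, the Sylvester map
\begin{equation}\label{eq:sylvester}
 \bbR[t]_{<n}^2\to\bbR[t]_{<2n},\qquad(\xi,\zeta)\mapsto\xi v-\zeta u,
\end{equation}
is injective and hence bijective. Define $W_P:\bbR[t]_{<2n}\to\bbR[t]_{<n}$ by
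\[
 W_P(\xi v-\zeta u)=v(0)\xi-u(0)\zeta .
\]
The linear map $W_P$ is continuous in $P$ and depends only on the plane spanned by $u,v$.

It also determines that plane. Choose the basis so that $u(0)=0$ and $v(0)=1$. Then $\ker W_P=u\,\bbR[t]_{<n}$, which determines $u$ up to a scalar. Suppose that another pencil with normalized basis $u,\tilde v$ gives the same map. Then $W_P$ sends both $v$ and $\tilde v$ to $1$, and both $t^{n-1}v$ and $t^{n-1}\tilde v$ to $t^{n-1}$. Thus $\tilde v-v$ and $t^{n-1}(\tilde v-v)$ lie in $u\,\bbR[t]_{<n}$, so $\tilde v-v$ is a scalar multiple of $u$.

\begin{lem}\label{lem:gates}
Let $\Psi_0$ be a regular system on $\Lambda_n$, and let $f:Z(\Psi_0)\to\bbR^r\setminus\{0\}$ be continuous and odd. Then there is a system $\Psi$, obtained from $\Psi_0$ by finitely many gates, and there are $r$ column functionals with no common zero on $Z(\Psi)$.
\end{lem}

\begin{proof}
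Write $Z=Z(\Psi_0)$. Call a list $(f_1,\dots,f_a)$ of continuous functions on $Z$ \emph{computable with $s$ gates} if the following holds for every $\eta>0$. There are a system $\Psi$, obtained from $\Psi_0$ by $s$ gates, and column functionals $\psi_1,\dots,\psi_a$, such that every $K\in Z(\Psi)$ admits $P\in Z$ with
\[
 \|K-D^sP\|<\eta,\qquad |\psi_i(K)-f_i(P)|<\eta\quad(1\le i\le a).
\]
The number $s$ is not allowed to depend on $\eta$. It can be increased by adding a gate with $\psi=0$ and replacing $\psi_i(K)$ by $\psi_i(K^{00})$. The coefficients of $P(0,\cdot)$ are computable with no gates, and a linear combination of the members of a computable list may be appended to it.

We claim that we may also append $\mu f_1$, where $\mu(P)$ is any linear function of the entries of $W_P$. Increase $s$ so that $q=2^s\ge2n$. Choose the $2qn-1$ points $\sigma_l$ of the next gate so that, writing
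\[
 \Pi=\sum_{\theta<q}t^\theta\,\Pi^\theta(t^q),
\]
the polynomials $\Pi^\theta$ span $\bbR[t]_{<2n}$. This is possible because spanning is a nonempty Zariski open condition on the polynomials of degree less than $2qn$ with $\Pi(0)=1$, while those with $2qn-1$ distinct negative roots form a nonempty open set. From \eqref{eq:sylvester},
\[
 W_{D^sP}(\Pi)=\sum_{\theta<q}t^\theta\,(W_P\Pi^\theta)(t^q).
\]
Hence there is a linear functional $b$ with $b(W_{D^sP}\Pi)=\mu(P)$ for all $P\in Y_n$. Both $\Pi$ and $b$ are now fixed.

Take $\Psi$ and $\psi_i$ for a small accuracy $\eta'$, and add a gate with $\psi(K)=\varepsilon\psi_1(K^{00})$. As $\varepsilon\to0$, compactness shows that its zero set lies in arbitrarily small neighbourhoods of $DZ(\Psi)$. Write a zero as $K=x\wedge y$, with $x=u(t^2)+t\xi(t^2)$ and $y=v(t^2)+t\zeta(t^2)$. Then $K^{00}=u\wedge v$ is close to $Z(\Psi)$, so it lies in $\bbR_{>0}Y_{qn}$. Also $K^{10}=\xi\otimes v-\zeta\otimes u$. Equation \eqref{eq:gate} reads $\xi v-\zeta u=\varepsilon\psi_1(K^{00})\Pi$, and therefore
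\[
 \varepsilon^{-1}\,b\bigl(K^{10}(\cdot,0)\bigr)=\psi_1(K^{00})\;b\bigl(W_{K^{00}}\Pi\bigr).
\]
The left side is a column functional of $K$, by antisymmetry. If first $\eta'$ and then $\varepsilon$ are small enough, the right side is within $\eta$ of $f_1(P)\mu(P)$, and each $\psi_i(K^{00})$ is within $\eta$ of $f_i(P)$. This proves the claim, with $s+1$ gates.

The functions $\mu$ separate the points of $Z/\{\pm1\}$. By the Stone--Weierstrass theorem, polynomials in them are dense in the even continuous functions on $Z$. The coefficients $P_{0l}$ of $P(0,\cdot)$ have no common zero on $Y_n$, so
\[
 f=\sum_lP_{0l}\cdot\frac{P_{0l}\,f}{\|P(0,\cdot)\|^2},
\]
where each fraction is even and continuous. Thus $f$ is a uniform limit of computable $r$-tuples. Take one with no zero on $Z$, and then take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Apply Lemma~\ref{lem:gates} to the system from Lemma~\ref{lem:close}. After each gate we have an admissible regular system with $2n-2\ell$ members, where $n$ is the current degree. Adding the $r$ column functionals keeps it admissible and makes it nonsingular.
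\end{proof}

\subsection{Vanishing of the topological obstruction}\label{ss:topology}

It remains to prove Proposition~\ref{prop:topology}. For a space $Y$ with a free involution, let $\bar Y$ be the quotient and $\lambda$ the associated real line bundle. Odd maps $Y\to\bbR^r$ are sections of $r\lambda$.

Let $\Omega_k(\bar Y)$ be the bordism group of closed $k$-manifolds $Z$ equipped with a map to $\bar Y$ and a stable isomorphism $TZ\oplus\bbR\cong(k+1)\lambda$. It is $\pi_{-1}$ of the Thom spectrum of $-(k+1)\lambda$. Passing to the zero set of a transverse section of $\lambda$ defines
\[
 \sm:\Omega_k(\bar Y)\to\Omega_{k-1}(\bar Y),
\]
and $\sm[\RP^k]=[\RP^{k-1}]$ in $\Omega_{k-1}(\RP^\infty)$. The image of $\sm$ is $2$-primary torsion. Indeed, after inverting $2$ the transfer shows that $\Omega_k(\bar Y)$ is generated by manifolds that lift to $Y$, where $\lambda$ is trivial. Over $\RP^\infty$, the Thom spectrum has finite type and no rational homology in degrees $\ge-1$, so its homotopy groups in those degrees are finite.

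We use the following four results.
\begin{enumerate}
\item[(a)] (Metastable obstruction theory, \cite[Theorem 3.7]{Kos}.) Let $\zeta$ be a vector bundle of rank $r$ over a manifold $B$ with $\dim B<2r-2$. Suppose that a transverse section has compact zero set $Z$, and that $Z$ is null-bordant as a manifold over $B$ with the stable isomorphism $TZ\oplus\zeta\cong TB$. Then the section can be changed on a compact set so that it has no zero.
\item[(b)] (Segal, \cite[Proposition 1.4]{Seg}.) Consider the real rational maps of degree $n$ that take a fixed real value at $\infty$ and have degree $0$ on $\RP^1$. They form a connected space. Its inclusion into the corresponding component of the space of based conjugation-equivariant maps $S^2\to S^2$ is a homotopy equivalence up to dimension $n/2$.
\item[(c)] (Lin, \cite{Lin}.) The inverse limit of the groups $\Omega_k(\RP^\infty)$ under $\sm$ is the group of $2$-adic integers, topologically generated by $([\RP^k])_k$.
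\item[(d)] (Bredon, Landweber, Mahowald--Ravenel, \cite{Bre,Lan,MR}; see also \cite{GI}.) For $\alpha\ge2$, we have $2^{\alpha-1}[\RP^k]=0$ in $\Omega_k(\RP^\infty)$ if and only if $k<R(\alpha)$.
\end{enumerate}

For even $n$, let $Y_n^\circ\subset Y_n$ consist of the pencils $x\wedge y$ for which $y/x$ has degree $0$ on $\RP^1$. It is open and closed in $Y_n$, and $DY_n\subset Y_{2n}^\circ$ for every $n$. The next lemma says that doubling eventually erases the $2$-primary topology of these spaces.

\begin{lem}\label{lem:telescope}
Let $\ell_0$ be even and $Y^g=Y^\circ_{2^g\ell_0}$. Let $A_k^g\subset\Omega_k(\bar Y^g)$ and $A_k\subset\Omega_k(\RP^\infty)$ be the $2$-primary torsion subgroups. Then each $A_k^g$ is finite, and the map $\varinjlim_gA_k^g\to A_k$ is an isomorphism, the limit being taken along $D$.
\end{lem}

\begin{proof}
Each $\bar Y^g$ is semialgebraic, so $\Omega_k(\bar Y^g)$ is finitely generated and $A_k^g$ is finite.

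A point of $Y_n$ has a positively oriented basis $(x,y)$ with $x$ monic of degree $n$ and $\deg y<n$. It is unique up to the contractible group of changes $(x,y)\mapsto(x+by,ay)$ with $a>0$. Thus $Y_n^\circ$ is homotopy equivalent to the space in (b), by way of $\rho=y/x$ with $\rho(\infty)=0$. The map $D^j$ corresponds to precomposition with $t\mapsto t^{2^j}$.

For $j\ge1$, this last map sends $\RP^1$ into an arc. It is therefore equivariantly homotopic, relative to $\infty$, to a map that collapses $\RP^1$ to $\infty$. On the upper hemisphere the resulting map has degree $2^{j-1}$. So, on the space of based equivariant maps, precomposition factors up to homotopy through the $2^{j-1}$-th power map of the H-space $\Omega^2S^2$. The telescope of the squaring map on the identity component of $\Omega^2S^2$ is its localization away from $2$. Hence every reduced mod $2$ homology class of a component is killed by a sufficiently high power map. By (b), the telescope $Y^\infty$ of the spaces $Y^g$ has the mod $2$ homology of a point.

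It follows that $\bar Y^\infty\to\RP^\infty$ is a mod $2$ homology equivalence. The cofibre of the induced map of Thom spectra is bounded below and has no mod $2$ homology, so $2$ acts invertibly on its homotopy groups. Localize the long exact sequence at $2$. The terms for the cofibre become rational vector spaces, and the adjacent terms for $\RP^\infty$ are finite. We obtain an exact sequence
\[
 0\to U\to\Omega_k(\bar Y^\infty)_{(2)}\to A_k\to0
\]
with $U$ a rational vector space. It splits, so the torsion subgroup of the middle term maps isomorphically onto $A_k$.
\end{proof}

We will measure the divisibility of the obstruction in complex $K$-theory $KU$. For even $n$, let $\cX$ be the real projectivization of the bundle $E\to\Gr$ from Section~\ref{sec:lower}, with tautological line bundle $\lambda$ and $\lambda_\bbC=\lambda\otimes\bbC$. It is a closed manifold of dimension $4n-1$. Since $T\cX\oplus\bbR\cong T\Gr\oplus(\lambda\otimes E)$, it is spin by \eqref{eq:w2}.

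\begin{lem}\label{lem:K}
Let $\alpha=\alpha(n)\ge2$ and suppose that $2^\alpha\mid n$. Then $2^{2n-\alpha}(1-\lambda_\bbC)=0$ in $KU^0(\cX)$.
\end{lem}

\begin{proof}
For a nonzero Hermitian $Q$ with range in the plane $S$, the operator $Q+i(\operatorname{tr}Q)I$ is invertible on $S$ and odd in $Q$. Hence $S\cong S\otimes\lambda_\bbC$ on $\cX$, that is, $S\cdot(1-\lambda_\bbC)=0$. It suffices to show that $S$ divides $2^{2n-\alpha}$ in the torsion-free ring $KU^0(\Gr)$.

Put $y=2-S$, so that $y^{2n-1}=0$ for dimension reasons. Rationally,
\[
 \frac{2^{2n-\alpha}}{S}=\sum_{l=2}^{2n}2^{l-\alpha-1}y^{2n-l}.
\]
So it is enough to prove that $2^{\alpha-1}$ divides $y^{2n-l}$ for $2\le l\le\alpha$. We may check this on the flag bundle, whose $K$-theory contains $KU^0(\Gr)$ as a direct summand. There $y=y_1+y_2$, where $y_i=1-L_i$ and $y_i^{n+1}=0$. The coefficients of the surviving monomials in $y^{2n-l}$ are
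\[
 \binom{2n-l}{n-b}=\binom{2n}n\frac{(n)_b\,(n)_{l-b}}{(2n)_l}\qquad(0\le b\le l),
\]
where $(n)_b$ is the falling factorial. With $v=v_2(n)\ge l$, we have
\[
 v_2\binom{2n}n=\alpha,\qquad v_2((n)_b)=v+v_2((b-1)!)\ \ (1\le b\le l),\qquad v_2((2n)_l)=v+1+v_2((l-1)!).
\]
The valuation of the coefficient is therefore $\alpha-1$ for $b\in\{0,l\}$, and at least $\alpha-1+v-l\ge\alpha-1$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:topology}]
Put $k_0=R(\alpha)-1$ and $k_1=2\alpha-1>k_0$. The groups in (c) are finite, so there is $k_2>k_1$ such that
\begin{equation}\label{eq:stable-image}
 \sm^{k_2-k_1}\,\Omega_{k_2}(\RP^\infty)=\bbZ\cdot[\RP^{k_1}].
\end{equation}

\smallskip
\emph{Regular systems.} Let $\ell_0=2^{k_2+1}m$. On $\Lambda_{\ell_0}$, take $\ell_0/2^j-1$ point functionals of level $j$ for each $j\le k_2$, and the $2m-1$ coefficients of $(\partial_z\Gamma^{k_2+1}K)(t,t)$. By Lemma~\ref{lem:fold}, this system is regular. It has $2\ell_0-2-k_2$ members. Regularity is an open condition, so by Sard's theorem we may perturb the system and then add functionals one at a time to obtain nested regular systems $\Phi_k$, for $0\le k\le k_2$. Here $\Phi_k$ has $2\ell_0-2-k$ members and is transverse to zero on $\cG_{\ell_0}$.

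Define $\Phi_k^0=\Phi_k$, and let $\Phi_k^{g+1}$ consist of $\Phi_k^g\circ\Gamma$ and the coefficients of the odd polynomial $K(t,-t)$. Then $\Phi_k^g$ is a system on $\Lambda_\ell$, where $\ell=2^g\ell_0$, with $r_k=2\ell-2-k$ members. By Lemma~\ref{lem:fold}, it is regular and its zero set is $D^gZ(\Phi_k)$. This set lies in $Y^g$ for $g\ge1$. The system $\Phi_k^g$ is again transverse, because the derivative of $K(t,-t)$ normal to the even pencils is given by the bijection \eqref{eq:sylvester}.

\smallskip
\emph{The obstruction classes.} On $\bar Y_\ell$, taking the coefficient of $t^\ell$ splits the tautological plane bundle as $\bbR\oplus\lambda$. Hence $T\bar Y_\ell$ is stably $(\ell-1)(1+\lambda)$, and
\[
 T\bar Y_\ell-r_k\lambda=(k+1)\lambda-1+\ell(1-\lambda).
\]
For $g\ge1$ we have $2^{k_2+2}\mid\ell$, so $\ell\lambda$ is trivial over $\RP^{k_2+2}$. A choice of trivialization identifies the bordism groups in (a) with the groups $\Omega_k(\bar Y^g)$ for $k\le k_2$, compatibly with $\sm$. Thus the zero sets of $\Phi_k^g$ define classes
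\[
 z_k\in\Omega_k(\bar Y^g),\qquad z_{k-1}=\sm z_k .
\]

We now fix $g$. By Lemma~\ref{lem:telescope}, choose $g_1\ge1$ and a class $w_{k_2}\in A_{k_2}^{g_1}$ that maps to $[\RP^{k_2}]$, and put $w_k=\sm^{k_2-k}w_{k_2}$. The groups $A_k^{g_1}$ are finite. By the same lemma, we can therefore choose $g\ge g_1$ so large that
\begin{equation}\label{eq:dies}
 \text{for }k\le k_2,\text{ the kernel of }A_k^{g_1}\to A_k\text{ maps to zero in }A_k^g .
\end{equation}
We also write $w_k$ for its image in $A_k^g$.

The zero set of $\Phi_k^g$ is the diffeomorphic image of $D^{g_1}Z(\Phi_k)\subset Y^{g_1}$. Giving the latter the tangential structure it receives at stage $g$, we see that the $z_k$ come from classes in $\Omega_k(\bar Y^{g_1})$ that are compatible with $\sm$. For $k<k_2$ these classes lie in the image of $\sm$, and hence in $A_k^{g_1}$. By \eqref{eq:stable-image}, the image of $z_{k_1}$ in $\Omega_{k_1}(\RP^\infty)$ is $c\,[\RP^{k_1}]$ for some integer $c$. Then \eqref{eq:dies} gives
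\begin{equation}\label{eq:multiple}
 z_{k_1}=c\,w_{k_1}\quad\text{in }\Omega_{k_1}(\bar Y^g).
\end{equation}

\smallskip
\emph{Divisibility of $c$.} We claim that $2^{\alpha-1}\mid c$. Take $n=\ell$ in Lemma~\ref{lem:K}, and embed $\bar Y_\ell$ in $\cX$ by $K\mapsto iK$. Near this image, $\cX$ is the projectivized manifold of Hermitian matrices of rank two.

The section $Q\mapsto Q(t,t)$ of $(2\ell+1)\lambda$ is transverse to zero along $\bar Y_\ell$. Indeed, the tangent vectors at $i\,x\wedge y$ include $\xi\otimes x+x\otimes\xi+\zeta\otimes y+y\otimes\zeta$ for all real $\xi,\zeta$ of degree at most $\ell$. Their diagonals $2(\xi x+\zeta y)$ exhaust $\bbR[t]_{\le2\ell}$, since $x\wedge y\in Y_\ell$. By counting dimensions, the normal bundle of $\bar Y_\ell$ in $\cX$ is $(2\ell+1)\lambda$. So on $\bar Y_\ell$ we have
\begin{equation}\label{eq:spinc}
 T\bar Y_\ell-r_k\lambda=T\cX-(4\ell-1-k)\lambda .
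\end{equation}
For odd $k$, the right side is spin$^c$, because $\cX$ is spin and $2\lambda=\lambda_\bbC$. Taking $K$-theory fundamental classes thus defines homomorphisms
\[
 \chi:\Omega_k(\bar Y^g)\to KU_1(\RP^\infty)\cong\bbZ/2^\infty\qquad(k\le k_2\text{ odd}),
\]
with $\chi(\sm^2x)=(1-\lambda_\bbC)\cap\chi(x)$. The class $1+\lambda_\bbC$ acts as zero on $KU_1(\RP^\infty)$, since its action factors through the transfer to $KU_1(S^\infty)=0$. Hence $\chi(\sm^2x)=2\chi(x)$.

The class $w_0$ is an odd number of points, so $w_1$ represents the generator of $H_1(\RP^\infty)$ and $\chi(w_1)\ne0$. As $\chi(w_1)=2^{\alpha-1}\chi(w_{k_1})$, the order of $\chi(w_{k_1})$ is a power of two that is at least $2^\alpha$.

On the other hand, consider the section $\bigl(Q(t,t),\Phi_{k_1}^g(\Im\, Q)\bigr)$ of $(4\ell-2\alpha)\lambda$ over $\cX$. By Lemma~\ref{lem:realline} and regularity, its zero set is exactly the manifold representing $z_{k_1}$, and the section is transverse. So $\chi(z_{k_1})$ is the image of
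\[
 (1-\lambda_\bbC)^{2\ell-\alpha}\cap[\cX]=2^{2\ell-\alpha-1}(1-\lambda_\bbC)\cap[\cX].
\]
Lemma~\ref{lem:K} gives $2\chi(z_{k_1})=0$. By \eqref{eq:multiple} we get $2^\alpha\mid2c$, which proves the claim.

\smallskip
\emph{Conclusion.} The image of $z_{k_0}=\sm^{k_1-k_0}z_{k_1}$ in $\Omega_{k_0}(\RP^\infty)$ is $c\,[\RP^{k_0}]$. It vanishes by the claim and (d). Hence $z_{k_0}=0$ by \eqref{eq:dies}. The dimension condition $2\ell-2<2r_{k_0}-2$ holds because $\ell\ge2^{k_2+2}$. By (a), we can change $\Phi=\Phi_{k_0}^g$ on a compact subset of $Y^g$ to obtain a continuous odd map $f:\cG_\ell\to\bbR^r\setminus\{0\}$, where $r=2\ell-2-k_0=2\ell-1-R(\alpha)$.
\end{proof}

\end{document}
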